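\documentclass[11pt,oneside]{amsart}
\usepackage[marginratio={1:1,1:1}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tM}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\sts}{\ensuremath{({\ast}{\ast})}}
\newcommand{\stsp}{\ensuremath{({\ast}{\ast}')}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
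\newtheorem{remark}[theorem]{Remark}

\title{Twisted K3 surfaces, cubic fourfolds and the lattice $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brakkee's theorem attaching twisted K3 surfaces of degree $d$ and order $r$ to cubic fourfolds of discriminant $dr^2$. One explicit isometry covers all $d$ and $r$. We also show that for some cubics the polarization can only be nef and big, and we construct the moduli spaces of polarized twisted K3 surfaces as finite quotients.
\end{abstract}

\maketitle

Special cubic fourfolds of discriminant $d$ are parametrized by a divisor $\mC_d$ in the moduli space of smooth cubic fourfolds. Hassett \cite{Has} proved that they have Hodge-theoretically associated K3 surfaces of degree $d$ exactly when
\[\sts\qquad \text{$d$ is even, and $d/2$ is divisible neither by $9$ nor by a prime $p\equiv 2 \bmod 3$.}\]
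Huybrechts \cite{HuyCat} showed that allowing a Brauer class on the surface enlarges the set of discriminants to those $d'$ with
\[\stsp\qquad \text{$d'=dr^2$ for some $r\geq 1$ and some $d$ satisfying \sts.}\]
His result does not prescribe the degree of the surface or the order of the class. Brakkee \cite{Bra} constructed moduli spaces in which both are fixed, and showed that \emph{every} decomposition $d'=dr^2$ is realized. This note gives short proofs of her two main theorems.

\begin{maintheorem}[see Lemma~\ref{brauer}, Prop.~\ref{coarse}]\label{main1}
Triples $(S,L,\alpha)$, with $(S,L)$ a polarized K3 surface of degree $d$ and $\alpha\in\Hom(\HH^2(S,\Z)_{\pr},\Z/r\Z)$, have a coarse moduli space $\tM_d[r]$. It is quasi-projective with at most finite quotient singularities. The group of all $\alpha$ on $(S,L)$ maps onto $\Br(S)[r]$, and for $r>1$ this map is bijective exactly when $\rho(S)=1$.
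\end{maintheorem}

The construction in \cite{Bra} is analytic, so the algebraicity of the space and of each map has to be checked afterwards. A finite quotient needs no such checks. This alternative is suggested in \cite[Rem.~2.3]{Bra}, and we only carry it out. Bragg \cite{Bragg} has given a construction by stacks, which works over $\Z$.

\medskip
Our main contribution is the proof of the second theorem.

\begin{maintheorem}[see Cor.~\ref{geometric}, Prop.~\ref{ample}]\label{main2}
A smooth cubic fourfold $X$ has an associated quasi-polarized twisted K3 surface $(S,L,\alpha)$ of degree $d$ and order $r$ if and only if $d$ satisfies \sts\ and $X\in\mC_{dr^2}$. The class $L$ is ample if $r=1$, and for any $r$ it is ample if $X$ avoids a certain finite union of divisors in $\mC_{dr^2}$.
\end{maintheorem}

Thus, for $d'$ satisfying \stsp, a cubic lies in $\mC_{d'}$ precisely when it has such a surface for every decomposition $d'=dr^2$ with $d$ satisfying \sts.

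There is one difference from \cite[Thm.~2]{Bra}, where $L$ is asserted to be ample for all $X$. We do not prove this, because it is false: Proposition~\ref{counter} gives a counterexample with $d=r=2$. The lattice-theoretic form of the result \cite[Thm.~3.5]{Bra} is not affected, and we prove it in full, with its converse, as Theorem~\ref{lattice}.

\medskip
The task is to find in $\HH^2(S,\Z)_{\pr}$ a sublattice with quotient $\Z/r\Z$ that is isometric to the non-special cohomology of the cubic. Van Geemen \cite{vG} treated $d=r=2$, McKinnie, Sawon, Tanimoto and V\'arilly-Alvarado \cite{MSTV} studied prime $r$, and Brakkee settled the general case. These arguments compare discriminant forms and apply Nikulin's uniqueness theorem. In \cite{Bra} this leads to four cases, according to the divisibility of $d$ and $r$ by $3$, each with its own quadratic congruence to be solved at the primes dividing $dr$.

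We use no discriminant forms and no congruence involving $r$. Condition \sts\ says that $2nd-k^2=3$ has a solution, and a solution exhibits a copy of $A_2(-1)$ in $\HH^2(S,\Z)_{\pr}$. Up to a common unimodular summand, both lattices to be compared are then generated by $A_2(-1)$ and one isotropic vector, and the isometry can be written down. Hassett's theorem on associated K3 surfaces is not an input; it is the case $r=1$.

The coordinates on both sides are known. Those on the K3 side appear in \cite[\S2.2]{MSTV} and \cite[\S3.2]{Bra}. Those on the cubic side are a variant of Hassett's normal forms, see \cite[\S1.1]{HuyLec}. What seems to be new is that the choice $2nd-k^2=3$ makes the two descriptions agree for all $r$ at once.

\subsection{Notation}
\begin{itemize}[leftmargin=12pt]
\item Schemes are of finite type over $\C$, and cubic fourfolds are smooth. The integers $d$ and $r$ are positive, and $d$ is even.
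\item The discriminant of a lattice is the absolute value of its Gram determinant. A non-degenerate primitive sublattice $K$ of a unimodular lattice satisfies $K^{\vee}/K\cong (K^{\perp})^{\vee}/K^{\perp}$, so $K$ and $K^\perp$ have the same discriminant.
\item $U$ and $U'$ are hyperbolic planes with standard bases $e,f$ and $e',f'$.
\item $E:=E_8(-1)^{\oplus2}\oplus U$, a unimodular lattice of signature $(1,17)$.
\item $\Lambda$ is the K3 lattice, and $\Lambda_d\subset\Lambda$ is the complement of a primitive vector of square $d$. We write $\Lambda_d=E\oplus U\oplus\Z\ell$ with $(\ell)^2=-d$. Here $e,f$ refer to the middle summand.
\item Results of \cite{Bra} are numbered as in the arXiv version.
\end{itemize}

\section{Twisted K3 surfaces}

\subsection{Definitions}
A \emph{quasi-polarization} of degree $d$ on a K3 surface $S$ is a primitive nef class $L$ with $(L)^2=d$. It is a \emph{polarization} if it is ample. In either case $\HH^2(S,\Z)_{\pr}:=L^{\perp}$ is isometric to $\Lambda_d$. As in the main theorems of \cite{Bra}, we twist by characters of this lattice.

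\begin{definition}
A \emph{(quasi-)polarized twisted K3 surface of degree $d$ and order $r$} is a triple $(S,L,\alpha)$, where $L$ is a (quasi-)polarization of degree $d$ on the K3 surface $S$ and $\alpha\colon\HH^2(S,\Z)_{\pr}\to\Z/r\Z$ is a surjective homomorphism.
\end{definition}

\begin{lemma}\label{brauer}
There is a natural surjection $\Hom(\HH^2(S,\Z)_{\pr},\Z/r\Z)\to\Br(S)[r]$ with kernel isomorphic to $(\Z/r\Z)^{\rho(S)-1}$.
\end{lemma}
\begin{proof}
One has $\Br(S)\cong\Hom(T(S),\Q/\Z)$, where $T(S)$ is the transcendental lattice \cite[\S2]{vG}. The map is restriction to $T(S)$, and $\HH^2(S,\Z)_{\pr}/T(S)$ is free of rank $\rho(S)-1$.
\end{proof}

\subsection{Periods}
We use the surjectivity of the period map in the following standard form.

\begin{proposition}[{\cite[Thm.~7.4.1, Cor.~8.2.9, Rem.~6.4.5]{HuyK3}}]\label{periods}
Let $\sigma\in\Lambda_d\otimes\C$ satisfy $(\sigma)^2=0$ and $(\sigma,\bar\sigma)>0$. Then there are a quasi-polarized K3 surface $(S,L)$ of degree $d$ and an isometry $\HH^2(S,\Z)_{\pr}\cong\Lambda_d$ taking $\HH^{2,0}(S)$ to $\C\sigma$. A quasi-polarization is ample if and only if $\HH^2(S,\Z)_{\pr}$ contains no Hodge class of square $-2$.
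\end{proposition}

\section{Moduli spaces as finite quotients}

\subsection{The moduli functor}
For a family $(\pi\colon S\to T,L)$ of polarized K3 surfaces of degree $d$, let $R^2_{\pr}\pi_*\Z$ be the local system of primitive cohomology lattices.

\begin{definition}[{\cite[Def.~2.1]{Bra}}]
The functor $\mM_d[r]$ assigns to a scheme $T$ the set of isomorphism classes of such families together with a homomorphism $\alpha\colon R^2_{\pr}\pi_*\Z\to\underline{\Z/r\Z}$.
\end{definition}

A \emph{level $N$ structure} on a family is an isometry of local systems
\[\lambda\colon R^2_{\pr}\pi_*\Z\otimes\Z/N\Z\xrightarrow{\ \sim\ }\underline{\Lambda_d/N\Lambda_d}.\]
We need one fact about untwisted surfaces: for $N$ sufficiently large, polarized K3 surfaces of degree $d$ with a level $N$ structure have a smooth quasi-projective fine moduli space $\tM_d^{\lev}$, possibly disconnected \cite[\S6.4.2]{HuyK3}.

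\subsection{Construction}
Fix such an $N$ divisible by $r$. A level structure turns $\alpha$ into a locally constant function on $T$ with values in the finite set $\Hom(\Lambda_d,\Z/r\Z)$. Hence
\[Y:=\tM_d^{\lev}\times\Hom(\Lambda_d,\Z/r\Z)\]
is a fine moduli space for quadruples $(S,L,\alpha,\lambda)$. The finite group $G$ of isometries of $\Lambda_d/N\Lambda_d$ acts on quadruples, and so on $Y$, by changing $\lambda$. Since $Y$ is smooth and quasi-projective, the quotient
\[q\colon Y\to \tM_d[r]:=Y/G\]
exists and is quasi-projective with at most finite quotient singularities.

\begin{proposition}\label{coarse}
The scheme $\tM_d[r]$ coarsely represents $\mM_d[r]$.
\end{proposition}
\begin{proof}
Let $u\in\mM_d[r](Y)$ be the universal quadruple with $\lambda$ forgotten. It is $G$-invariant. For $\xi\in\mM_d[r](T)$, the level structures on the fibres form a $G$-torsor $p\colon\widetilde T\to T$, which is a finite \'etale morphism of schemes by the Riemann existence theorem. The tautological level structure on $p^*\xi$ gives an equivariant morphism $c\colon\widetilde T\to Y$ with $c^*u=p^*\xi$. So there is a unique $\Psi(\xi)\colon T\to Y/G$ with $\Psi(\xi)\circ p=q\circ c$. This commutes with base change and defines $\Psi\colon\mM_d[r]\to Y/G$, with $\Psi(u)=q$. The map $\Psi(\C)$ is bijective, since the level structures on a given triple form one $G$-orbit.

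Now let $s\colon\mM_d[r]\to Z$ be a morphism to a scheme. The morphism $s(u)\colon Y\to Z$ is invariant, so $s(u)=\bar s\circ q$ for a unique $\bar s\colon Y/G\to Z$. For $\xi$ as above,
\[\bar s\circ\Psi(\xi)\circ p=s(u)\circ c=s(p^*\xi)=s(\xi)\circ p.\]
As $p$ is an \'etale cover, it follows that $s=\bar s\circ\Psi$. Evaluation at $u$ shows that this factorization is unique.
\end{proof}

With Lemma~\ref{brauer}, this proves Theorem~\ref{main1}. Keeping only the surjective elements of $\Hom(\Lambda_d,\Z/r\Z)$ gives, in the same way, the moduli space for order exactly $r$.

\section{Twisted K3 surfaces associated to cubic fourfolds}

\subsection{The lattice \texorpdfstring{$K^{\perp}$}{K-perp}}
Consider the unimodular lattices
\[I_0:=E\oplus\Z(-1)^{\oplus3},\qquad I:=I_0\oplus U',\]
and the vector $h:=(1,1,1)\in\Z(-1)^{\oplus3}$. The signature of $I$ is $(2,21)$. The complement of $h$ in $I_0$ is
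\[\Gamma_0:=E\oplus A_2(-1),\]
which has signature $(1,19)$ and discriminant $3$.

For a cubic fourfold $X$, we always reverse the sign of the intersection form on $\HH^4(X,\Z)$ and regard it as a Hodge structure of weight two. It is then isometric to $I$, with the square of the hyperplane class corresponding to $h$ \cite[\S1.1]{HuyLec}. A generator $\sigma$ of $\HH^{3,1}(X)$ satisfies $(\sigma)^2=0$ and $(\sigma,\bar\sigma)>0$.

A \emph{labelling} is a primitive negative definite sublattice $K\subset I$ of rank two containing $h$. It is a \emph{labelling of $X$} if it consists of Hodge classes. By definition, $X\in\mC_D$ if $X$ has a labelling of discriminant $D$. The following fact, which underlies the irreducibility of $\mC_D$, is all that we quote about labellings.

\begin{proposition}[{\cite[Prop.~3.2.2, 3.2.4]{Has}}]\label{unique}
The discriminant of a labelling is $0$ or $2$ modulo $6$. Two labellings of the same discriminant differ by an isometry of $I$ fixing $h$.
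\end{proposition}

So we may compute $K^{\perp}$ from whichever labelling of the given discriminant suits us.

\begin{lemma}\label{model}
For $a\in I_0$ and $m\in\Z$, the sublattice $K(a,m):=\langle h,\,e'-mf'-a\rangle\subset I$ is primitive of rank two. Its orthogonal complement is isometric to the group $\Gamma_0\times\Z$ with the quadratic form
\[(x,i)\mapsto (x)^2+2i(a,x)+2mi^2.\]
\end{lemma}
\begin{proof}
The sublattice is primitive because $h$ is primitive in $I_0$ and the second generator is primitive modulo $I_0$. A vector $x+ie'+jf'$ with $x\in I_0$ is orthogonal to both generators if and only if $x\in\Gamma_0$ and $j=(a,x)+mi$. Its square is $(x)^2+2ij$.
\end{proof}

\subsection{The existence theorem}

\begin{definition}
A quasi-polarized twisted K3 surface $(S,L,\alpha)$ is \emph{associated} to $X$ if $\Ker\alpha$ is Hodge isometric to $K^{\perp}$ for some labelling $K$ of $X$.
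\end{definition}

\begin{theorem}\label{lattice}
For any $r$, the following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The integer $d$ satisfies \sts.
\item There are a labelling $K$ of discriminant $dr^2$ and a surjection $\alpha\colon\Lambda_d\to\Z/r\Z$ such that $K^{\perp}\cong\Ker\alpha$.
\end{enumerate}
\end{theorem}

Before the proof, we deduce the first assertion of Theorem~\ref{main2}.

\begin{corollary}\label{geometric}
A cubic fourfold $X$ has an associated quasi-polarized twisted K3 surface of degree $d$ and order $r$ if and only if $d$ satisfies \sts\ and $X\in\mC_{dr^2}$.
\end{corollary}
\begin{proof}
If $K^{\perp}\cong\Ker\alpha$ for a labelling $K$ of $X$, then $K$ has discriminant $dr^2$. So $X\in\mC_{dr^2}$, and Theorem~\ref{lattice} gives \sts.

Conversely, assume \sts\ and let $K$ be a labelling of $X$ of discriminant $dr^2$. By Theorem~\ref{lattice} and Proposition~\ref{unique}, we can identify $K^{\perp}$ with the kernel of a surjection $\alpha\colon\Lambda_d\to\Z/r\Z$. Now apply Proposition~\ref{periods} to a generator of $\HH^{3,1}(X)\subset K^{\perp}\otimes\C=\Lambda_d\otimes\C$.
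\end{proof}

We will use a classical reformulation of \sts, compare \cite[\S1.2]{HuyLec}.

\begin{lemma}\label{arith}
Condition \sts\ holds if and only if $2nd-k^2=3$ for some $n,k\in\Z$.
\end{lemma}
\begin{proof}
In a solution $k$ is odd, say $k=2y+1$, and the equation reads $y^2+y+1=n\cdot d/2$. By the Chinese remainder theorem, it is solvable if and only if $y^2+y+1$ has a root modulo each prime power dividing $d/2$. There is a root modulo $3$, but none modulo $2$ or $9$. A root modulo a prime $p>3$ is an element of order three in $\mathbb F_p^{*}$, so it exists if and only if $p\equiv1\bmod3$. Such a root is simple, hence lifts to all powers of $p$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{lattice}, from (i) to (ii)}
Choose $n,k$ with $2nd-k^2=3$. The vectors $e-nf$, $\ell+kf$ and $f$ form a basis of $U\oplus\Z\ell$, and the first two have Gram matrix
\[\begin{pmatrix}-2n&k\\k&-d\end{pmatrix}.\]
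This is even and negative definite of determinant $3$, so these two vectors span a copy of $A_2(-1)$. Indeed, a reduced basis has Gram matrix $-\left(\begin{smallmatrix}2A&B\\B&2C\end{smallmatrix}\right)$ with $|B|\leq A\leq C$, and $3=4AC-B^2\geq3A^2$ forces $A=|B|=C=1$.

Adding the summand $E$, we obtain a copy of $\Gamma_0$ in $\Lambda_d$ such that $\Lambda_d/\Gamma_0$ is infinite cyclic, generated by $f$. Define $\alpha\colon\Lambda_d\to\Z/r\Z$ by $\alpha(\Gamma_0)=0$ and $\alpha(f)=1$. Then
\[\Ker\alpha=\{x+irf\mid x\in\Gamma_0,\ i\in\Z\}.\]
The lattice $\Gamma_0$ is also a primitive sublattice of the unimodular lattice $I_0$. Therefore the linear form $x\mapsto(rf,x)$ on $\Gamma_0$ equals $x\mapsto(a,x)$ for some $a\in I_0$. Since $f$ is isotropic,
\[(x+irf)^2=(x)^2+2i(a,x).\]
By Lemma~\ref{model}, this says that $\Ker\alpha\cong K(a,0)^{\perp}$.

Finally, $\Ker\alpha$ has index $r$ in $\Lambda_d$, so it has signature $(2,19)$ and discriminant $dr^2$. Hence the primitive sublattice $K(a,0)\subset I$ is negative definite of discriminant $dr^2$. \qed

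\subsubsection{Proof of Theorem~\ref{lattice}, from (ii) to (i)}
By Proposition~\ref{unique}, $dr^2=6m+2j$ with $j\in\{0,1\}$. For $a=(j,0,0)\in\Z(-1)^{\oplus3}$, the lattice $K(a,m)$ has Gram matrix $\left(\begin{smallmatrix}-3&j\\j&-2m-j\end{smallmatrix}\right)$, so it is a labelling of discriminant $dr^2$. By Proposition~\ref{unique} and Lemma~\ref{model}, the lattice $K^{\perp}\cong K(a,m)^{\perp}$ contains a copy of $\Gamma_0$. Thus (ii) gives embeddings
\[\Gamma_0\subset\Lambda_d\subset\Lambda.\]
The discriminant of $\Gamma_0$ is squarefree, so $\Gamma_0$ is primitive in $\Lambda$. Its complement is therefore an even positive definite lattice of rank two and discriminant $3$. This complement contains the primitive vector of square $d$ orthogonal to $\Lambda_d$. Extending that vector to a basis, we get a Gram matrix $\left(\begin{smallmatrix}d&k\\k&2n\end{smallmatrix}\right)$ with $2nd-k^2=3$, and Lemma~\ref{arith} gives \sts. \qed

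\begin{remark}
The character $\alpha$ constructed above is the reduction modulo $r$ of the pairing with $e+nf+\tfrac kd\ell\in\Lambda_d^{\vee}$, a vector of square $3/d$ that does not depend on $r$. In the notation of \cite{Bra}, it is the class $[w_{n,k}]$. For $d=2$ one can take $n=k=1$, which for $r=2$ is the class found in \cite[\S4.2]{Bra}.
\end{remark}

\section{Ampleness of the quasi-polarization}

Voisin \cite[\S4, Prop.~1]{Voi} proved that a cubic fourfold has no integral Hodge class of square $-2$ orthogonal to $h$. In \cite{Bra}, the ampleness of $L$ is deduced from this. However, Voisin's result only excludes such classes from $\Ker\alpha$, and for $r>1$ they can still occur in the larger lattice $\HH^2(S,\Z)_{\pr}$.

In this section we use that the period map for cubic fourfolds is a local isomorphism, and that each non-empty $\mC_D$ is an irreducible algebraic divisor \cite[\S\S2.2, 3.1, 3.2]{Has}. A very general member of $\mC_D$ has only one labelling, so these divisors are pairwise distinct.

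\subsection{Generic cubics}
The next statement completes the proof of Theorem~\ref{main2}.

\begin{proposition}\label{ample}
Let $(S,L,\alpha)$ be associated to $X$, of degree $d$ and order $r$. If $L$ is not ample, then $r>1$ and $X\in\mC_{dr^2}\cap\mC_D$ for some $D\neq dr^2$ with $D\leq(d+24)r^2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{periods}, there is a Hodge class $\delta\in\HH^2(S,\Z)_{\pr}$ of square $-2$. Then $z:=r\delta$ is a Hodge class in $\Ker\alpha\cong K^{\perp}$, and Voisin's result gives $r>1$.

Write $K=\langle h,t\rangle$. The lattice $\langle h,t+2z\rangle$ has discriminant $(d+24)r^2$. Its saturation is a labelling of $X$ of discriminant $D=(d+24)r^2/s^2$ for some integer $s\geq1$. If $D=dr^2$, then $d(s^2-1)=24$, so $d\in\{1,3,8\}$. This is impossible, as $d$ satisfies \sts\ by Corollary~\ref{geometric}.
\end{proof}

\subsection{Example}
Let $d=r=2$. A cubic in $\mC_8$ contains a plane, and the corresponding K3 surface comes from a double plane branched along a sextic. It is well known that this sextic can be singular when a second plane meets the first, see \cite[\S1]{Voi} and \cite[\S2]{Har}. We check that no other choice of surface or labelling need repair this.

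\begin{proposition}\label{counter}
There is a cubic fourfold $X\in\mC_8$ such that $L$ is not ample for any associated $(S,L,\alpha)$ of degree $2$ and order $2$.
\end{proposition}
\begin{proof}
Let $\omega$ be a primitive third root of unity. For $i=1,2,3$, the Fermat cubic contains the planes
\begin{align*}
P_i&=\{x_0+x_1=x_2+x_3=x_4+\omega^ix_5=0\},\\
Q_i&=\{x_0+\omega x_1=x_2+\omega x_3=x_4+\omega^ix_5=0\}.
\end{align*}
The intersection $P_i\cap Q_j$ is a reduced point for $i=j$ and is empty otherwise. So the classes of the $P_i$ span a primitive sublattice $W$ of rank three. Cutting with $x_0+x_1=x_2+x_3=0$ shows that $h=P_1+P_2+P_3$. With our sign convention, any plane $P$ has $(h,P)=-1$ and $(P)^2=-3$ \cite[\S4.1]{Has}. It follows that $(P_i,P_j)=1$ for $i\neq j$.

Take a very general period orthogonal to $W$ and close to that of the Fermat cubic. It belongs to a cubic $X$ whose lattice of integral Hodge classes is $W$. The labellings of $X$ are the lattices $\langle h,xP_1+yP_2\rangle$ with $x,y$ coprime, of discriminant $8(x^2-xy+y^2)$. Hence $X\in\mC_8$, and its labellings of discriminant $8$ are the three lattices $\langle h,P_i\rangle$.

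Let $(S,L,\alpha)$ be associated to $X$, of degree $2$ and order $2$. After renumbering, $\Ker\alpha$ is Hodge isometric to $K^{\perp}$ for $K=\langle h,P_1\rangle$. The group $(K^{\perp})^{\vee}/K^{\perp}\cong K^{\vee}/K$ is cyclic of order $8$, so $\HH^2(S,\Z)_{\pr}/K^{\perp}$ is its only subgroup of order two. Consider the rational Hodge class
\[\delta:=\tfrac12(P_2-P_3)=P_2-\tfrac12(h-P_1).\]
The first expression shows that $2\delta\in K^{\perp}$, that $\delta\notin K^{\perp}$, and that $(\delta)^2=-2$. The second shows that $\delta$ pairs integrally with $K^{\perp}$. Thus $\delta$ has order two in $(K^{\perp})^{\vee}/K^{\perp}$ and lies in $\HH^2(S,\Z)_{\pr}$. By Proposition~\ref{periods}, $L$ is not ample.
\end{proof}

\end{document}
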